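\documentclass{amsart}
\usepackage{amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\kstack}{\mathrm{K}_0(\mathrm{Stack}_k)}
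\newcommand{\kvar}{\mathrm{K}_0(\mathrm{Var}_k)}
\newcommand{\kcomp}{\widehat{\mathrm{K}}_0(\mathrm{Var}_k)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[The class formula for forms of $\SO_n$]{The motivic class formula for the forms\\ of the special orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the formula $\{\cB G\}=\{G\}^{-1}$ holds in the Grothendieck ring of stacks for a form $G$ of $\SO_n$ if and only if $G$ is quasi-split. The base field is arbitrary, except that over imperfect fields of characteristic~$2$ the ``only if'' part assumes resolution of singularities. We also compute $\{\cB\SO(q)\}$ for every non-degenerate quadratic form $q$ over every field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. An affine algebraic group $G$ over $k$ has two natural classes in Ekedahl's Grothendieck ring of stacks $\kstack$ \cite{Eke}: that of its underlying scheme, and that of its classifying stack $\cB G$. For special groups, such as $\GL_n$, they are related by the \emph{class formula}
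\begin{equation}\label{eq:formula}
\{\cB G\}=\{G\}^{-1}.
\end{equation}

Several non-special groups also satisfy \eqref{eq:formula}. D.~Bergh proved it for $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$ \cite{Ber}. In characteristic different from $2$, A.~Dhillon and M.~Young proved it for the split group $\SO_n$ with $n$ odd \cite{DY}, and M.~Talpo and A.~Vistoli for all $n$ \cite{TV}. R.~Pirisi and M.~Talpo then treated $G_2$, $\mathrm{Spin}_7$ and $\mathrm{Spin}_8$ \cite{PT}. In the other direction, F.~Scavia found a three-dimensional torus violating \eqref{eq:formula}, over any field of characteristic $0$ with a biquadratic extension \cite[Theorem~1.5]{Sca}.

The paper \cite{TV} ends with two questions: whether the formula for $\SO(q)$ survives in characteristic $2$, and whether it survives when $q$ is not split. Here we study all forms of $\SO_n$ in all characteristics, including those that come from algebras with involution and not from quadratic forms. In one case we need the following hypothesis.
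\begin{enumerate}
\item[(R)] Every integral projective variety over $\FF_2$ receives a birational morphism from a smooth projective variety.
\end{enumerate}

\begin{maintheorem}
Let $k$ be a field, and let $G$ be a form of $\SO_n$ over $k$.
\begin{enumerate}[\upshape(a)]
\item If $G$ is quasi-split, then $\{\cB G\}=\{G\}^{-1}$.
\item Suppose that $k$ is perfect, or of characteristic different from $2$. If $G$ is not quasi-split, then $\{\cB G\}\{G\}\neq 1$, both in $\kstack$ and in the completed Grothendieck ring of varieties.
\item If \textup{(R)} holds, the conclusion of \textup{(b)} holds over every field.
\end{enumerate}
\end{maintheorem}

The quasi-split forms of $\SO_n$ are the groups $\SO(q)$ with $q$ of Witt index at least $n/2-1$. For instance, the real group $\SO(a,b)$ satisfies the class formula exactly when $|a-b|\leq 2$. For general reductive groups quasi-splitness is not sufficient, by Scavia's example, and it is not necessary, since the unit group of a division algebra is special.

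Parts (a) and (b) are unconditional. We do not have an unconditional proof of the converse over imperfect fields of characteristic $2$; Remark~\ref{rem:char2} explains the difficulty. A formalized proof of resolution in all characteristics has been announced, as reported in \cite{Rep}. We have not checked it, and keep (R) as a hypothesis.

Part (a) follows from a formula for $\{\cB\SO(q)\}$ that is valid for all $q$ and $k$ (Theorem~\ref{thm:computation}). We use the stratification of the standard representation from \cite{MV} and \cite{TV}, but treat the open stratum differently, so as to allow characteristic $2$ and a non-trivial discriminant. The non-split case with $n=2$, in characteristic different from $2$, is already in \cite[\S 2]{Sca}.

For the converse we do not compute $\{\cB G\}$. The class formula implies an analogue of Lagrange's theorem: the class of $G$ divides the class of an ambient general linear group. We attach to each variety a polynomial, which vanishes when the variety has no closed point of odd degree. If $G$ is not quasi-split, the polynomial of $G$ has a cyclotomic factor that the ambient group lacks, except in one case of rank two, which we handle separately.

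The polynomial invariant is assembled from known ideas. The passage from varieties to Chow motives is due to Gillet and Soul\'e \cite{GS}, and we use it in the form given by Bondarko \cite{Bon10, Bon11} and Kelly--Saito \cite{KS}. Additive invariants of smooth projective varieties were applied to the Grothendieck ring of stacks in \cite{Eke} and \cite{Sca}. Discarding anisotropic varieties by means of numerical equivalence modulo a prime is the idea behind Vishik's isotropic motives \cite{Vis}. For (c) we use relative Chow motives in the sense of Corti and Hanamura \cite{CH}. The use of weak resolution and a weight structure to obtain invariants at the characteristic appears in the work of Annala, Satriano and Sundbo \cite{ASS}.

\section{The Grothendieck ring of algebraic stacks}

A variety is a separated scheme of finite type over $k$. We write $\kvar$ for the Grothendieck ring of varieties, and $\LL$ for the class of the affine line. The ring $\kcomp$ is the completion of $\kvar[\LL^{-1}]$ for the filtration by dimension, in which $\{X\}\LL^{-a}$ has dimension $\dim X-a$.

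The ring $\kstack$ is generated by the stacks of finite type with affine stabilizers. Besides the scissor relations, one imposes that a vector bundle of rank $r$ multiplies the class by $\LL^r$. By \cite[Theorem~1.2]{Eke} it is obtained from $\kvar$ by inverting $\LL$ and all the $\LL^j-1$ with $j\geq1$, so it maps to $\kcomp$.

We will use three standard facts.
\begin{itemize}
\item If $G\subseteq\GL_N$, then $\{\cB G\}=\{\GL_N/G\}\{\GL_N\}^{-1}$ \cite{Eke}. In particular $\{\cB\mmu_2\}=1$.
\item If $W$ is a representation of $G$, then $\{\cB(G\ltimes W)\}=\LL^{-\dim W}\{\cB G\}$ \cite[Proposition~2.2]{TV}.
\item Twisting a group scheme $G$ by a $G$-torsor, through the conjugation action, does not change its classifying stack.
\end{itemize}
The next two propositions are also well known.

\begin{proposition}\label{prop:orbit}
Let $P\to S$ be an $H$-torsor of varieties which is surjective on $K$-points for every field extension $K/k$. Then $\{P\}=\{H\}\{S\}$ in $\kvar$. Likewise, if $G$ acts on a variety $Y$, and $G(K)$ is transitive on $Y(K)$ for all $K$, then $\{G\}=\{Y\}\{G_y\}$ for every $y\in Y(k)$.
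\end{proposition}

\begin{proof}
Generic points lift. By noetherian induction, $S$ has a finite stratification such that $P\to S$ has a section over each stratum, and a section trivializes the torsor. The same argument applies to the orbit map $G\to Y$.
\end{proof}

\begin{proposition}\label{prop:lagrange}
Let $G$ be a closed subgroup of an affine algebraic group $\Gamma$, and assume that all $\Gamma$-torsors over field extensions of $k$ are trivial. Then $\{\Gamma\}\{\cB G\}=\{\Gamma/G\}$ in $\kstack$.
\end{proposition}

\begin{proof}
Embed $G$ in $\GL_N$. The variety $(\GL_N\times\Gamma)/G$ is a $\Gamma$-torsor over $\GL_N/G$ and a $\GL_N$-torsor over $\Gamma/G$. Apply Proposition~\ref{prop:orbit} to both, and divide by $\{\GL_N\}$.
\end{proof}

\section{The computation}

In this section $k$ is arbitrary. Let $q$ be a quadratic form on a vector space $V$ of dimension $n\geq1$, with polar form $b(v,w)=q(v+w)-q(v)-q(w)$. We call $q$ non-degenerate if the radical of $b$ is zero, or if $k$ has characteristic $2$ and the radical is a line on which $q$ does not vanish. The group $\SO(q)\subseteq\OO(q)$ is the kernel of the Dickson invariant for even $n$, and of the determinant for odd $n$.

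We need the following facts, which hold over any base scheme \cite[Appendix~C]{Con}. The group $\SO(q)$ is smooth with connected fibers of dimension $n(n-1)/2$. Two non-degenerate forms of the same rank are fppf locally isometric. If $n$ is odd, then $\OO(q)=\mmu_2\times\SO(q)$. If $n$ is even, the center $E$ of the even Clifford algebra is a quadratic \'etale algebra, the \emph{discriminant algebra}, and the Dickson invariant is the action of $\OO(q)$ on $E$.

For even $n$ we set $\epsilon=\{\spec E\}-1$. Since $E\otimes E\simeq E\times E$, we have $\epsilon^2=1$. We also set $\Pi_m=\prod_{j=1}^m(\LL^{2j}-1)$, and denote by $\HH$ the hyperbolic plane.

\begin{theorem}\label{thm:computation}
For every non-degenerate quadratic form $q$ of dimension $n$ we have
\[
\{\cB\SO(q)\}=
\begin{cases}
\LL^{-m^2}\,\Pi_m^{-1}&\text{if }n=2m+1,\\[2pt]
\LL^{-m(m-1)}(\LL^m+\epsilon)\,\Pi_m^{-1}&\text{if }n=2m.
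\end{cases}
\]
\end{theorem}

\begin{proof}
Suppose first that $n=2m+1$, and let $q$ be a non-degenerate form of rank $n$ over any $k$-scheme $S$. It is the twist of the split form by a torsor under $\mmu_2\times\SO_n$. Since $\mmu_2$ is central, $\SO(q)$ is the twist of $\SO_n$ by an $\SO_n$-torsor. Hence
\begin{equation}\label{eq:odd}
\cB_S\SO(q)\simeq S\times\cB\SO_n.
\end{equation}
In characteristic different from $2$, the required value of $\{\cB\SO_n\}$ is given in \cite{DY} and \cite[Theorem~3.1]{TV}.

In characteristic $2$, let $U=\GL_n/\OO_n$ be the variety of non-degenerate quadratic forms on $k^n$. Then $\{\cB\SO_n\}=\{\cB\OO_n\}=\{U\}\{\GL_n\}^{-1}$. Passing to the polar form is a linear surjection from quadratic forms to alternating forms, whose kernel consists of the forms $\sum c_jx_j^2$. It maps $U$ onto the variety $U'$ of alternating forms of rank $2m$. Over a point of $U'$ with radical spanned by $\rho$, the fiber of $U$ is the complement of the hyperplane $q(\rho)=0$ in an affine space of dimension $n$. Moreover, the radical makes $U'$ a Zariski locally trivial bundle over $\PP^{2m}$ with fiber $\GL_{2m}/\Sp_{2m}$. Therefore
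\[
\{U\}=(\LL-1)\LL^{2m}\{\PP^{2m}\}\{\GL_{2m}\}\{\Sp_{2m}\}^{-1}=\{\GL_n\}\{\Sp_{2m}\}^{-1}.
\]
Since $\{\Sp_{2m}\}=\LL^{m^2}\Pi_m$, the odd case follows.

Now let $n=2m$. Two forms of dimension $n$ with the same discriminant algebra differ by a torsor under the special orthogonal group. So we may take
\[
q=q_m=\HH^{m-1}\perp N_E,
\]
where $N_E$ is the norm form of $E$. Put $G=\SO(q_m)$ and $\beta_m=\{\cB G\}$. Let $C\subseteq V$ be the variety of non-zero isotropic vectors, and $B\subseteq V$ the locus $q\neq0$. Both are smooth. As $[V/G]$ is a vector bundle over $\cB G$, we have
\begin{equation}\label{eq:strata}
(\LL^{2m}-1)\beta_m=\{[C/G]\}+\{[B/G]\}.
\end{equation}
For $m=1$, the group $G$ is the norm one torus of $E$, and $[C/G]=\spec E$ and $[B/G]=\gm$. So $(\LL^2-1)\beta_1=\LL+\epsilon$, as required.

Let $m\geq2$. Write $V=\langle e,f\rangle\perp W$, where $q(e)=q(f)=0$, $b(e,f)=1$ and $q|_W=q_{m-1}$. For every field $K/k$, the group $G(K)$ is transitive on $C(K)$. This follows from Witt's extension theorem, because $e$ is fixed by the reflection in an anisotropic vector of $W$, and reflections have Dickson invariant $1$. An isometry fixing $e$ sends $f$ to $f+w-q(w)e$ for a unique $w\in W$. It is thus uniquely the product of the Eichler transformation
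\[
e\mapsto e,\qquad f\mapsto f+w-q(w)e,\qquad x\mapsto x-b(x,w)e\quad(x\in W)
\]
and an isometry of $W$. This holds over every $k$-algebra, so $G_e=\SO(q_{m-1})\ltimes W$. We obtain
\begin{equation}\label{eq:C}
\{[C/G]\}=\LL^{-2m+2}\beta_{m-1}.
\end{equation}

The smooth invariant morphism $q\colon B\to\gm$ has the section $\sigma(a)=e+af$. We claim that the morphism $G\times\gm\to B$ sending $(g,a)$ to $g\sigma(a)$ is smooth and surjective. This can be checked on the geometric fibers over $\gm$. Surjectivity follows from Witt's theorem, since the reflection in $e-af$ fixes $\sigma(a)$. For smoothness, note that the Lie algebra of $G$ contains the maps $x\mapsto b(x,y)z-b(x,z)y$. If $b(\sigma(a),y)=1$ and $z\in\sigma(a)^\perp$, such a map sends $\sigma(a)$ to $z$, and $\sigma(a)^\perp$ is the tangent space of the fiber. This proves the claim. Hence $[B/G]$ is the classifying stack over $\gm$ of the stabilizer $H$ of $\sigma$, and $H$ is smooth of relative dimension $(m-1)(2m-1)$.

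The bundle $\sigma^\perp=W\perp\langle e-af\rangle$ carries a non-degenerate form of rank $2m-1$. Elements of $H$ have determinant $1$ and act trivially on $V/\sigma^\perp$, so restriction defines a homomorphism $H\to\SO(\sigma^\perp)$. Let $g$ be a point of its kernel, with values in any ring. Then $g(x)=x+b(x,\sigma)u$ for some vector $u$. As $g$ preserves $b$, the vector $u$ is orthogonal to $\sigma^\perp$, so $u=c\sigma$ for a scalar $c$. As $g$ preserves $q$, we have $c(1+ca)=0$. Thus $-ca$ is idempotent, and $g$ is locally either the identity or the reflection in $\sigma$. The Dickson invariant excludes the reflection. So $H\to\SO(\sigma^\perp)$ is a monomorphism of smooth groups of the same relative dimension, and the target has connected fibers. It is therefore an isomorphism. By \eqref{eq:odd},
\begin{equation}\label{eq:B}
\{[B/G]\}=(\LL-1)\{\cB\SO_{2m-1}\}.
\end{equation}

Substituting \eqref{eq:C} and \eqref{eq:B} in \eqref{eq:strata}, and using induction on $m$, we find
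\begin{align*}
\Pi_m\beta_m&=\LL^{-m(m-1)}(\LL^{m-1}+\epsilon)+(\LL-1)\LL^{-(m-1)^2}\\
&=\LL^{-m(m-1)}(\LL^m+\epsilon).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:quasisplit}
If $G$ is a quasi-split form of $\SO_n$, then $\{\cB G\}=\{G\}^{-1}$.
\end{corollary}

\begin{proof}
If $n=2m+1$, then $G$ is split, and the Bruhat decomposition gives $\{G\}=\LL^{m^2}\Pi_m$ (see \cite[Proposition~2.1]{BD}).

If $n=2m$, then $G=\SO(q_m)$ for some $E$. Let $z_m$ be the class of the affine cone $q_m=0$. We have $z_1=1+(\LL-1)\{\spec E\}$. Separating the vectors according to whether the coefficient of $e$ vanishes gives $z_m=\LL z_{m-1}+(\LL-1)\LL^{2m-2}$. Hence
\[
\{C\}=z_m-1=(\LL^m-\epsilon)(\LL^{m-1}+\epsilon).
\]
For $m\geq2$, Proposition~\ref{prop:orbit} gives $\{\SO(q_m)\}=\{C\}\LL^{2m-2}\{\SO(q_{m-1})\}$. The torus $\SO(q_1)$ is the complement of $\spec E$ in a smooth conic with a rational point, so its class is $\LL-\epsilon$. By induction,
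\[
\{\SO(q_m)\}=\LL^{m(m-1)}(\LL^m-\epsilon)\Pi_{m-1}.
\]
Since $\epsilon^2=1$, this is the inverse of the class in Theorem~\ref{thm:computation}.
\end{proof}

\section{The numerical invariant}

By an \emph{odd point} of a variety we mean a closed point of odd degree over $k$. By the moving lemma for zero-cycles, if a regular variety has an odd point, then so does each of its dense open subsets \cite[Proposition~6.8]{GLL}.

\begin{proposition}\label{prop:nu}
Assume either that the characteristic of $k$ is different from $2$, or that $k$ is finitely generated over $\FF_2$ and \textup{(R)} holds. Then there is a homomorphism of additive groups $\nu\colon\kvar\to\ZZ[t]$ such that:
\begin{enumerate}[\upshape(i)]
\item $\nu(1)=1$, and $\nu(\LL x)=t\,\nu(x)$ for all $x$;
\item $\deg\nu(X)\leq\dim X$ for every variety $X$;
\item $\nu(X)=0$ if $X$ has no odd point.
\end{enumerate}
\end{proposition}

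We do not claim that $\nu$ is multiplicative.

\begin{proof}
Let $P$ be a regular projective variety, assumed smooth if the characteristic is not $2$. Let $n_a(P)$ be the rank of the reduction modulo $2$ of the intersection pairing
\[
\CH^a(P)\times\CH_a(P)\longrightarrow\ZZ.
\]
In characteristic $2$, the intersection product on $P$ comes from a model of $P$ that is smooth over $\FF_2$. The number $n_a(P)$ is at most the rank of the integral pairing, and the latter is finite. For smooth $P$ this follows from $\ell$-adic cohomology. In general, pull back to an alteration that is smooth over a finite extension of $k$ \cite{dJ}; on each component of $P$ this multiplies the pairing by a non-zero integer. Clearly $n_a(P)=0$ if $a\notin[0,\dim P]$, or if $P$ has no odd point.

We will extend $\sum_a n_a(P)t^a$ to all varieties. In each of the two categories of motives used below there is a Tate motive $\TT$, and the motive $M$ of $P$ has the following property: the composition pairing
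\begin{equation}\label{eq:pairing}
\Hom(\TT^a,M)\times\Hom(M,\TT^a)\longrightarrow\Hom(\TT^a,\TT^a)
\end{equation}
is the intersection pairing above, up to the order of the factors and the possible inversion of an odd prime. For any Chow motive $M$, let $N_a(M)$ be the quotient of $\Hom(\TT^a,M)$ by the kernel of \eqref{eq:pairing} modulo $2$. Then $N_a$ is an additive functor to finite-dimensional $\FF_2$-vector spaces, and $N_{a+1}(M\otimes\TT)=N_a(M)$. On the motive of $P$ it has dimension $n_a(P)$.

\smallskip
\emph{Characteristic different from $2$.} A variety with no odd point acquires none over the perfect closure, so we may assume that $k$ is perfect. Let $p$ be its exponential characteristic. Let $\mathscr D$ be Voevodsky's category of effective geometric motives with coefficients in $\ZZ[1/p]$, and put $\TT=\ZZ(1)[2]$. We use three results.
\begin{enumerate}[(1)]
\item Every variety $X$ has a motive with compact support $M^c(X)\in\mathscr D$, which is its Chow motive if $X$ is smooth and projective. There are localization triangles $M^c(Z)\to M^c(X)\to M^c(X\setminus Z)$, and $M^c(X\times\mathbb A^1)=M^c(X)\otimes\TT$. For a finite flat morphism of constant degree, pullback followed by pushforward is multiplication by the degree \cite[Chapter~5]{Kel}.
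\item Every object of $\mathscr D$ is obtained from effective Chow motives by finitely many shifts and cones \cite[Theorem~2.2.1]{Bon11}. Every additive functor from effective Chow motives to an abelian category extends to a homological functor on $\mathscr D$ that vanishes on their non-zero shifts \cite[Theorem~2.3]{KS}.
\item (Gabber; see \cite[Proposition~1.2.1]{Bon11}.) Every smooth connected variety has a dense open subset $U$ with a finite flat cover $U'\to U$ of odd degree, such that $U'$ is dense and open in a smooth projective variety.
\end{enumerate}
Extend $N_a$ to $\mathscr D$ as in (2), and put
\[
\nu(M)=\sum_{j,a}(-1)^j\dim N_a(M[j])\,t^a,\qquad \nu(X)=\nu(M^c(X)).
\]
By (2) the sum is finite, and it is additive in triangles. The equality $\nu(M\otimes\TT)=t\,\nu(M)$ holds for Chow motives, hence for all $M$. So $\nu$ is defined on $\kvar$ and satisfies (i).

For (ii) and (iii), we prove by induction on $\dim X$ that $N_a(M^c(X)[j])=0$ for all $j$, whenever $a>\dim X$ or $X$ has no odd point. By localization and the inductive hypothesis, we may replace $X$ by a dense open subset and treat its components separately. So we may assume that $X=U$ is as in (3), with $U'$ dense in a smooth projective variety $P$. If $U$ has no odd point, then neither does $U'$, and by the moving lemma neither does $P$. Thus the vanishing holds for $P$, and by induction for $P\setminus U'$. So it holds for $U'$. Since the degree of $U'\to U$ is odd, $N_a(M^c(U)[j])$ is a direct summand of $N_a(M^c(U')[j])$, and the vanishing holds for $U$.

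\smallskip
\emph{Characteristic $2$.} An integral projective $k$-variety is the generic fiber of a morphism of integral projective $\FF_2$-varieties. By (R), it is therefore birational to a regular projective $k$-variety. By induction on the dimension, every $\{X\}\in\kvar$ is an integral combination of classes of regular projective varieties of dimension at most $\dim X$. If $X$ has no odd point, the moving lemma shows that these can be chosen with no odd point. So it is enough to construct an additive $\nu$ that satisfies (i) and equals $\sum_a n_a(P)t^a$ on every regular projective $P$.

We use Spitzweck's categories of motives with integral coefficients \cite{Spi}. They have the six operations. On smooth $\FF_2$-schemes, and by continuity on regular $k$-varieties, they represent motivic cohomology, which is given by higher Chow groups. For $f\colon X\to\spec k$ put $M_c(X)=f_!\ZZ$, and let $\TT=\ZZ(-1)[-2]$. There are localization triangles, and $M_c(X\times\mathbb A^1)=M_c(X)\otimes\TT$.

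Let $P\subseteq\PP^N$ and $P'$ be regular and projective. Base change and purity for the smooth morphism $\PP^N\times P'\to P'$ give
\[
\Hom\bigl(M_c(P),M_c(P')[j]\bigr)=H^{2N+j}_{P\times P'}\bigl(\PP^N\times P',\ZZ(N)\bigr).
\]
The scheme $\PP^N\times P'$ is regular. So the right side is a higher Chow group of $P\times P'$ with simplicial index $-j$, and it vanishes for $j>0$. In the same way, $\Hom(\TT^a,M_c(P))=\CH^a(P)$ and $\Hom(M_c(P),\TT^a)=\CH_a(P)$. The composite of two such morphisms is the pushforward to $\spec k$ of their cap product, that is, their intersection number.

Let $\mathscr H$ be the category of direct summands of the objects $M_c(P)$ with $P$ regular and projective; these are our Chow motives. It is stable under $\otimes\,\TT$. Let $\mathscr D$ be the thick subcategory it generates. By the vanishing just proved, $\mathscr D$ has a bounded weight structure with heart $\mathscr H$. Hence $\mathrm K_0(\mathscr D)$ is the Grothendieck group of the additive category $\mathscr H$ \cite[Theorems~4.3.2 and~5.3.1, Proposition~5.2.2]{Bon10}. By (R) and induction on the dimension, $M_c(X)$ lies in $\mathscr D$ for every $X$. We define $\nu$ as the composite of $\kvar\to\mathrm K_0(\mathscr D)=\mathrm K_0(\mathscr H)$ with $M\mapsto\sum_a\dim N_a(M)\,t^a$.
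\end{proof}

\section{The converse}

We first recall the classification of the forms of $\SO_n$. For $n\leq2$ they are tori, hence quasi-split, so let $n\geq3$. For odd $n$ they come from quadratic forms, and for even $n$ from central simple algebras with quadratic pair \cite[\S\S 23, 26]{KMRT}. Triality plays no role, since it does not act on $\SO_8$. By Morita theory (see \cite{ET} for characteristic $2$), a form $G$ is then described by the following data.
\begin{itemize}
\item A central division algebra $D$, whose degree $d$ is a power of $2$, with a $k$-linear involution $x\mapsto\bar x$ such that $\Alt(D)=\{x-\bar x\mid x\in D\}$ has dimension $d(d-1)/2$.
\item A right $D$-vector space $V$ of dimension $r=n/d$.
\item A quadratic form $q\colon V\to D/\Alt(D)$, given by $q(v)=g(v,v)$ for a sesquilinear form $g$. Its polar form $h(v,w)=g(v,w)+\overline{g(w,v)}$ is non-degenerate, except for odd $n$ in characteristic $2$. In that case $D=k$, and $q$ is non-degenerate in the sense of Section~3.
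\end{itemize}
The group $G$ is $\SO(q)\subseteq\OO(q)\subseteq\Gamma$, where $\Gamma=\GL_D(V)\simeq\GL_r(D)$. We regard $D$, $V$ and $\Gamma$ as varieties over $k$.

The hyperbolic plane $\HH$ is now $D^2$ with the form $\bar xy$. An isotropic vector outside the radical of $h$ lies in a hyperbolic plane, which splits off. So $q=\HH^i\perp q_0$ with $q_0$ anisotropic, and $i$ is the Witt index. We need Witt's extension theorem over $D\otimes K$, for every field extension $K/k$: if $h$ is non-degenerate, an isometry between direct summands of $V\otimes K$ extends to $V\otimes K$ \cite{Fir}. For odd $n$ in characteristic $2$, the same holds for subspaces that meet the radical trivially \cite[Theorem~8.3]{EKM}.

\begin{theorem}\label{thm:converse}
Assume that the characteristic of $k$ is different from $2$, or that \textup{(R)} holds. Let $G$ be a form of $\SO_n$ with $\{\cB G\}\{G\}=1$ in $\kcomp$. Then $G$ is quasi-split.
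\end{theorem}

\begin{proof}
We may assume $n\geq3$. With the notation above, we must show that $d=1$ and $i\geq n/2-1$.

\smallskip
\emph{Reductions.} Put $X=\Gamma/G$. By Hilbert's Theorem~90 and Proposition~\ref{prop:lagrange}, we have $\{X\times G\}=\{\Gamma\}$ in $\kcomp$. So for some $N$ the following holds:
\begin{enumerate}
\item[$(*)$] in $\kvar$, the element $\LL^N(\{X\times G\}-\{\Gamma\})$ is an integral combination of classes of varieties of dimension less than $N$.
\end{enumerate}
Condition $(*)$ involves finitely many varieties and relations. Hence it descends, together with $D$ and $q$, to a finitely generated subfield, and we may assume that $k$ is finitely generated.

Condition $(*)$ is also preserved by field extensions. An extension of odd degree keeps $D$ a division algebra. If $d=1$, it also preserves the Witt index, by Springer's theorem \cite[Corollary~18.5]{EKM}. So it is enough to prove our assertion after a finite extension of odd degree. We may thus assume that $q_0$ stays anisotropic over all extensions of odd degree, and that $\OO(q)\setminus G$ has a rational point if it has an odd point.

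Let $\nu$ be as in Proposition~\ref{prop:nu}. By $(*)$, the polynomial $t^N(\nu(X\times G)-\nu(\Gamma))$ has degree less than $N$. Therefore
\begin{equation}\label{eq:key}
\nu(X\times G)=\nu(\Gamma).
\end{equation}
The classes of varieties with no odd point span an ideal of $\kvar$, on which $\nu$ vanishes. We write $\equiv$ for congruence modulo this ideal. The variety $\OO(q)\setminus G$ is either empty or a $G$-torsor, so
\begin{equation}\label{eq:OSO}
\{\OO(q)\}\equiv\kappa\{G\}\qquad\text{with }\kappa\in\{1,2\}.
\end{equation}

\smallskip
\emph{The class of $\Gamma$.} Put $\lambda=\{D\}=\LL^{d^2}$ and $s=\{\Alt(D)\}=\LL^{d(d-1)/2}$. Call a point $v$ of $V$ \emph{unimodular} if $x\mapsto vx$ is injective; this is an open condition. Over an extension of odd degree, every non-zero vector is unimodular. So the variety of unimodular vectors has class congruent to $\lambda^r-1$. The group $\Gamma$ is transitive on its $K$-points for all $K$, with stabilizer $\GL_{r-1}(D)\ltimes D^{r-1}$. By Proposition~\ref{prop:orbit} and induction,
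\begin{equation}\label{eq:Gamma}
\{\Gamma\}\equiv\lambda^{r(r-1)/2}\prod_{j=1}^r(\lambda^j-1).
\end{equation}
In particular $\{\GL_1(D)\}\equiv\lambda-1$.

\smallskip
\emph{A factor of the class of $G$.} Let $Z(q)\subseteq V$ be the variety $q=0$. If $q=\HH\perp q'$, its equation is $\bar xy+q'(w)=0$ in $D/\Alt(D)$. The locus $x=0$ has class $\lambda\{Z(q')\}$. The locus where $x$ is invertible is isomorphic to $\GL_1(D)\times D^{r-2}\times\Alt(D)$. The rest has no odd point. So
\[
\{Z(q)\}\equiv\lambda\{Z(q')\}+(\lambda-1)s\lambda^{r-2}.
\]
Since $\{Z(q_0)\}\equiv1$, induction gives
\begin{equation}\label{eq:cone}
\{Z(q)\}-1\equiv(\lambda^i-1)(1+s\lambda^{r-i-1}).
\end{equation}
This calculation does not use non-degeneracy. It applies to any form $\HH^i\perp q_0$ such that $q_0$ is anisotropic over all extensions of odd degree.

Choose $v_0\in V(k)$ outside the radical of $h$, taking it isotropic if $i\geq1$. Let $Y$ be the variety of unimodular vectors $v$ outside the radical with $q(v)=q(v_0)$. By Witt's theorem and Proposition~\ref{prop:orbit},
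\begin{equation}\label{eq:stab}
\{\OO(q)\}=\{Y\}\{\OO(q)_{v_0}\}.
\end{equation}
If $i\geq1$, then $\{Y\}\equiv\{Z(q)\}-1$, which is given by \eqref{eq:cone}.

Suppose that $i=0$, and let $S\subseteq V$ be the variety $q(v)=q(v_0)$. Then $S\setminus Y$ has no odd point. Indeed, such a point $v$ would be non-zero, hence unimodular, so it would lie in the radical. This forces $D=k$ and characteristic $2$, and then $v-v_0$ would be a non-zero isotropic vector.

Consider now the form $\tilde q(v,x)=q(v)-\bar x\,q(v_0)\,x$ on $V\oplus D$. The vector $(v_0,1)$ is isotropic and is not in the radical, so $\tilde q=\HH\perp q'$. The form $q'$ is anisotropic over every extension of odd degree: otherwise $\tilde q$ would vanish on a two-dimensional subspace, which would meet $V$ non-trivially. So \eqref{eq:cone} applies to $\tilde q$, with dimension $r+1$ and index $1$. On the other hand, the part of $Z(\tilde q)$ where $x$ is invertible is isomorphic to $S\times\GL_1(D)$, and the only odd point of the rest is the origin. Thus
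\[
(\lambda-1)\{Y\}\equiv\{Z(\tilde q)\}-1\equiv(\lambda-1)(1+s\lambda^{r-1}).
\]

Put
\[
c=\frac{d(d-1)}2+d^2(r-i-1),
\]
so that $s\lambda^{r-i-1}=\LL^c$. We have $c>0$, because $n\geq3$. In both cases we have shown that $(\lambda-1)\{Y\}$ is congruent to a multiple of $(\lambda-1)(1+\LL^c)$. Multiply by $\{X\}\{\OO(q)_{v_0}\}$, apply $\nu$, and cancel $t^{d^2}-1$. By \eqref{eq:key}, \eqref{eq:OSO} and \eqref{eq:stab}, the polynomial $1+t^c$ divides $\kappa\,\nu(\Gamma)$.

\smallskip
\emph{Comparison of roots.} A primitive $2c$-th root of unity is a root of $1+t^c$. By \eqref{eq:Gamma}, it must be a root of $t^{d^2j}-1$ for some $j$ with $1\leq j\leq r$. Write $2c=du$, where $u=d-1+2d(r-i-1)$. Then $u$ divides $dj$.

If $d=1$, we get $2(n-i-1)\leq n$, that is, $i\geq n/2-1$. This is what we wanted.

If $d>1$, then $d$ is a power of $2$ and $u$ is odd. So $u$ divides $j$, and $u\leq r\leq2(r-i)$. If $r-i\geq2$, then $u\geq4(r-i)-3>2(r-i)$, which is impossible. So $r-i=1$ and $d-1\leq r\leq2$. As $n\geq3$, the only remaining case is $d=2$, $r=2$, $q=\HH$.

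\smallskip
\emph{The remaining case.} Here $D$ is a quaternion algebra and $n=4$. We will contradict \eqref{eq:key} by expanding both sides at $t=1$.

The stabilizer in $G$ of the first coordinate line of $D^2$ is $\GL_1(D)\ltimes\Alt(D)$, and its torsors over fields are trivial. Geometrically, the quotient of $G$ by this subgroup parametrizes one ruling of a smooth quadric surface. It has a rational point, so it is $\PP^1$. Hence
\begin{equation}\label{eq:G4}
\{G\}\equiv\LL(\LL+1)(\LL^4-1).
\end{equation}

The quadratic forms on $D^2$ can be written as
\[
(v_1,v_2)\longmapsto\bar v_1xv_1+\bar v_1yv_2+\bar v_2zv_2,\qquad x,z\in D/\Alt(D),\quad y\in D.
\]
Geometrically they are the ordinary quadratic forms in four variables. So $\Gamma/\OO(q)$ is the open set $F$ of non-degenerate forms, and $X\to F$ is a $\Gamma$-equivariant \'etale double cover. The diagonal torus $T=\gm^2\subseteq\Gamma$ acts on $x$, $y$, $z$ with weights $(2,0)$, $(1,1)$, $(0,2)$, up to sign. Any two of these are independent. Thus $T$ acts on $F$ with finite stabilizers outside the closed subset
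\[
F'=\{(0,y,0)\mid y\in\GL_1(D)\}.
\]
The subgroup $\{1\}\times\GL_1(D)$ of $\Gamma$ acts simply transitively on $F'$, and its orbit through the base point of $X$ is a section of the double cover over $F'$. So the preimage $X'$ of $F'$ consists of two copies of $\GL_1(D)$.

By the generic slice theorem \cite[Proposition~4.10]{Tho}, a variety with an action of a split torus $T$ has a stratification by products $(T/T_j)\times Y_j$, where $T_j$ is the stabilizer along the stratum. On $X\setminus X'$ each $T_j$ is finite, so each $T/T_j$ is a split torus of rank $2$. Hence $(\LL-1)^2$ divides $\{X\setminus X'\}$ in $\kvar$, and
\[
\nu(X)=2(t^4-1)+O\bigl((t-1)^2\bigr).
\]
Together with \eqref{eq:G4} and \eqref{eq:Gamma}, this gives
\begin{align*}
\nu(X\times G)&=t(t+1)(t^4-1)\,\nu(X)=64(t-1)^2+O\bigl((t-1)^3\bigr),\\
\nu(\Gamma)&=t^4(t^4-1)(t^8-1)=32(t-1)^2+O\bigl((t-1)^3\bigr).
\end{align*}
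This contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the Theorem of the Introduction]
Part (a) is Corollary~\ref{cor:quasisplit}. Over a perfect field of characteristic $2$, the Brauer group has no $2$-torsion and every quadratic form of dimension at least $3$ is isotropic, so every form of $\SO_n$ is quasi-split. The rest of (b), and (c), follow from Theorem~\ref{thm:converse}, since $\kstack$ maps to $\kcomp$.
\end{proof}

\begin{remark}\label{rem:char2}
Let $k$ have characteristic $2$. Every form $G$ of $\SO_n$ becomes quasi-split over a finite purely inseparable extension $k'/k$. For each $k$-variety $Y$, the projection $Y_{k'}\to Y$ is a universal homeomorphism. Apply Corollary~\ref{cor:quasisplit} over $k'$, clear denominators, and regard the resulting relation as one among $k$-varieties. It follows that $G$ always satisfies the class formula once universally homeomorphic varieties are identified. So any proof of (c) without (R) must show that this identification changes $\kvar$. A statement of this kind is proved in \cite{ASS}, also under a resolution hypothesis; we do not know an unconditional one.
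\end{remark}

\begin{thebibliography}{KMRT98}

\bibitem[ASS26]{ASS} T.~Annala, M.~Satriano and E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem[BD07]{BD} K.~Behrend and A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007), 617--644.

\bibitem[Ber16]{Ber} D.~Bergh, \emph{Motivic classes of some classifying stacks}, J. Lond. Math. Soc. \textbf{93} (2016), 219--243.

\bibitem[Bon10]{Bon10} M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[Bon11]{Bon11} M.~V. Bondarko, \emph{$\ZZ[1/p]$-motivic resolution of singularities}, Compos. Math. \textbf{147} (2011), 1434--1446; arXiv:1002.2651.

\bibitem[CH00]{CH} A.~Corti and M.~Hanamura, \emph{Motivic decomposition and intersection Chow groups, I}, Duke Math. J. \textbf{103} (2000), 459--522.

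\bibitem[Con14]{Con} B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[dJ96]{dJ} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[DY16]{DY} A.~Dhillon and M.~B. Young, \emph{The motive of the classifying stack of the orthogonal group}, Michigan Math. J. \textbf{65} (2016), 189--197.

\bibitem[Eke09]{Eke} T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[EKM08]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[ET01]{ET} M.~A. Elomary and J.-P. Tignol, \emph{Classification of quadratic forms over skew fields of characteristic~$2$}, J. Algebra \textbf{240} (2001), 366--392.

\bibitem[Fir15]{Fir} U.~A. First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra \textbf{219} (2015), 5673--5696.

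\bibitem[GLL13]{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem[GS96]{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996), 127--176.

\bibitem[Kel17]{Kel} S.~Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque \textbf{391} (2017).

\bibitem[KMRT98]{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[KS17]{KS} S.~Kelly and S.~Saito, \emph{Weight homology of motives}, Int. Math. Res. Not. (2017); arXiv:1411.5831.

\bibitem[MV06]{MV} L.~A. Molina Rojas and A.~Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Semin. Mat. Univ. Padova \textbf{116} (2006), 271--298.

\bibitem[PT19]{PT} R.~Pirisi and M.~Talpo, \emph{On the motivic class of the classifying stack of $G_2$ and the spin groups}, Int. Math. Res. Not. (2019); arXiv:1702.02649.

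\bibitem[Rep26]{Rep} \emph{Resolution of singularities in large characteristic}, Remark~2, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Sca20]{Sca} F.~Scavia, \emph{On the motivic class of an algebraic group}, Algebra Number Theory \textbf{14} (2020), no.~4; arXiv:1808.00056.

\bibitem[Spi18]{Spi} M.~Spitzweck, \emph{A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. \textbf{157} (2018).

\bibitem[Tho86]{Tho} R.~W. Thomason, \emph{Comparison of equivariant algebraic and topological $K$-theory}, Duke Math. J. \textbf{53} (1986), 795--825.

\bibitem[TV17]{TV} M.~Talpo and A.~Vistoli, \emph{The motivic class of the classifying stack of the special orthogonal group}, Bull. Lond. Math. Soc. \textbf{49} (2017), 818--823.

\bibitem[Vis22]{Vis} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1904.09263.

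\end{thebibliography}

\end{document}
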